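\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title[On dominant and subordinate products]{Proof of a conjecture of Berkovich and Grizzell on dominant and subordinate products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, Berkovich and Grizzell conjectured a partition inequality between two
products of $n+1$ reciprocal $q$-shifted factorials of length $L$. They proved it
for $n\leq3$ and for $L=1$, and asked how inequalities of this kind might pass from
$L=1$ to every $L$. We prove their conjecture for all $n$ and $L$ by comparing
lattice points under transpositions of coordinates. More generally, we determine
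all coefficientwise inequalities between balanced multivariate products of this
shape, and show that in this family the case $L=1$ implies all the others. The
same theorem contains the Rogers--Ramanujan inequality of Ehrenpreis and its
extension by Berkovich and Garvan.
\end{abstract}

\maketitle

\section{Introduction}

A partition is a finite multiset of positive integers, called its parts. Partitions
whose parts lie in prescribed arithmetic progressions are generated by reciprocals
of the $q$-shifted factorials
\[
(z;q)_{L}:=\prod_{j=0}^{L-1}(1-zq^{j}),\qquad
(z_{1},\dots,z_{s};q)_{L}:=\prod_{i=1}^{s}(z_{i};q)_{L}.
\]
Here $L\in\NN\cup\{\infty\}$, where $\NN$ is the set of positive integers; we also
put $\NN_{0}:=\NN\cup\{0\}$. For formal power series $A$ and $B$ in any number of
variables, $A\succcurlyeq B$ means that $A-B$ has no negative coefficient. One then
calls $A$ dominant and $B$ subordinate.

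The difference of the two Rogers--Ramanujan identities is
\begin{equation}
\frac{1}{(q,q^{4};q^{5})_{\infty}}-\frac{1}{(q^{2},q^{3};q^{5})_{\infty}}
=\sum_{k\geq1}\frac{q^{k^{2}}}{(q;q)_{k-1}}\succcurlyeq0.\label{eq:RR}
\end{equation}
In 1987, Ehrenpreis asked for a proof of this inequality that works with the
products alone. His question led to the paper of Andrews and Baxter \cite{AB}, and
Kadell \cite{K} answered it with an injection. Berkovich and Garvan \cite{BGa}
then showed that, for $1<r<m-1$,
\begin{equation}
\frac{1}{(q,q^{m-1};q^{m})_{L}}\succcurlyeq\frac{1}{(q^{r},q^{m-r};q^{m})_{L}}
\label{eq:BGa}
\end{equation}
exactly when neither of $r$ and $m-r$ divides the other. Mc~Laughlin \cite{Mc} and
Bridges \cite{Br} obtained refinements and extensions of \eqref{eq:BGa}. For three
residue classes, Andrews \cite{A} used his anti-telescoping method to prove
\[
\frac{1}{(q,q^{5},q^{6};q^{8})_{L}}\succcurlyeq\frac{1}{(q^{2},q^{3},q^{7};q^{8})_{L}},
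\]
and this was generalized by Berkovich and Grizzell \cite{BG1,BG3}.

In each inequality displayed above, the dominant product admits the part $1$, which
can make up any difference in size. Answering a question of Yesilyurt, Berkovich
and Grizzell \cite{BG2} found inequalities that do not need this part and hold for
an arbitrary modulus. They ended their paper with the following general statement
\cite[Proposal 5.1]{BG2}.

\begin{conjecture}\label{conj}
Let $n,L,m,x_{1},\dots,x_{n},r_{1},\dots,r_{n}$ be positive integers. Then
\[
\frac{1}{(q^{x_{1}},\dots,q^{x_{n}},q^{r_{1}x_{1}+\cdots+r_{n}x_{n}};q^{m})_{L}}
\succcurlyeq
\frac{1}{(q^{r_{1}x_{1}},\dots,q^{r_{n}x_{n}},q^{x_{1}+\cdots+x_{n}};q^{m})_{L}}.
\]
\end{conjecture}

For $n=1$ the two sides agree. The cases $n=2$ and $n=3$ are the main theorems of
\cite{BG2}. Both are proved by anti-telescoping, and the second needs a delicate
splitting of the numerator and a positivity lemma for a rational function in three
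variables. Berkovich and Grizzell found no such splitting for $n=4$. They did
settle the case $L=1$ for every $n$, and they asked how the truth of such
inequalities for $L=1$ might imply their truth for all $L$. To our knowledge,
Conjecture~\ref{conj} has remained open for $n\geq4$.

We prove Conjecture~\ref{conj} as a special case of a classification that also
contains \eqref{eq:BGa}. Let $z_{1},\dots,z_{n},t$ be indeterminates, and write
$z^{b}:=z_{1}^{b_{1}}\cdots z_{n}^{b_{n}}$. For $a,b\in\NN^{n}$ define
\[
\Pi_{L}(a,b):=\frac{1}{(z_{1}^{a_{1}},\dots,z_{n}^{a_{n}},z^{b};t)_{L}}.
\]
We call $\Pi_{L}(a,b)$ and $\Pi_{L}(c,d)$ \emph{balanced} if $a+b=c+d$. This
corresponds to the fact that the residues on the two sides of \eqref{eq:BGa}, or
of Conjecture~\ref{conj}, have the same sum. For $c,d\in\NN^{n}$ we set
\begin{equation}
\ell=\ell(c,d):=\min\{s\in\NN:\ c_{i}\mid sd_{i}\text{ for }1\leq i\leq n\}.
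\label{eq:ell}
\end{equation}

The argument runs as follows. From each $1/(z;t)_{L}$ we keep only the first factor
$1/(1-z)$, and we regard the coefficients of the remaining product as
unknowns.\footnote{Drawing positivity from only a few factors of a denominator is a
known device; see \cite[Sections 2 and 4]{BG2} and \cite{CHM}. He and Liu \cite{HL}
combine it with a comparison of two lattice point counts in their work on
spt-crank-type functions.}
A coefficient of either product then becomes a weighted count of lattice points in
$\NN_{0}^{n+1}$, and the weight does not change when the coordinates are permuted.
We move the points counted by the subordinate product to points counted by the
dominant one, using at most one transposition for each.

Accordingly, our first result concerns the series
\begin{equation}
G(z):=\frac{1}{1-z}\sum_{k\geq0}w_{k}z^{k},\label{eq:G}
\end{equation}
where $w_{0},w_{1},w_{2},\dots$ are further indeterminates.

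\begin{thm}\label{t1}
Let $c,d\in\NN^{n}$ and $b_{i}=c_{i}+d_{i}-1$ for $1\leq i\leq n$. Then
\begin{equation}
G(z_{1})\cdots G(z_{n})\,G(z^{b})\succcurlyeq
G(z_{1}^{c_{1}})\cdots G(z_{n}^{c_{n}})\,G(z^{d})\label{eq:t1}
\end{equation}
if and only if both of the following conditions hold:
\begin{enumerate}
\item[(a)] $\ell d_{i}\geq b_{i}$ for every $i$;
\item[(b)] if $\ell=2$, then there is no $i$ with $c_{i}=d_{i}\geq2$.
\end{enumerate}
\end{thm}

For $q$-shifted factorials, condition (b) can be removed by one further step. This
gives the classification.

\begin{thm}\label{t2}
Let $a,b,c,d\in\NN^{n}$ satisfy $a+b=c+d$ and $\Pi_{1}(a,b)\neq\Pi_{1}(c,d)$. If
$n=1$, choose the notation so that $a_{1}\leq b_{1}$. Then the following are
equivalent:
\begin{enumerate}
\item[(i)] $\Pi_{L}(a,b)\succcurlyeq\Pi_{L}(c,d)$ for every $L\in\NN\cup\{\infty\}$;
\item[(ii)] $\Pi_{L}(a,b)\succcurlyeq\Pi_{L}(c,d)$ for some $L\in\NN\cup\{\infty\}$;
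\item[(iii)] $a_{i}\mid c_{i}$, $a_{i}\mid d_{i}$ and $\ell d_{i}\geq b_{i}$ for
every $i$.
\end{enumerate}
\end{thm}

Thus the case $L=1$ does imply all the others for balanced products. Balance cannot
simply be dropped. For $n=1$ we have $\Pi_{1}(1,6)\succcurlyeq\Pi_{1}(2,3)$, but the
coefficient of $z_{1}^{5}t$ is $1$ in $\Pi_{2}(1,6)$ and $2$ in $\Pi_{2}(2,3)$.

Whenever (iii) holds, the substitution $z_{i}=q^{x_{i}}$, $t=q^{m}$ gives a
partition inequality for all positive integers $x_{1},\dots,x_{n},m$. (The
necessity of (iii) is asserted only for independent variables.) For $n=1$ we have
$\ell d_{1}=\operatorname{lcm}(c_{1},d_{1})$, and we recover the inequalities
\eqref{eq:BGa}. The choice $(a_{i},b_{i},c_{i},d_{i})=(1,4,2,3)$ extends
\eqref{eq:RR} to any number of residue classes:
\[
\frac{1}{(q^{x_{1}},\dots,q^{x_{n}},q^{4(x_{1}+\cdots+x_{n})};q^{m})_{L}}
\succcurlyeq
\frac{1}{(q^{2x_{1}},\dots,q^{2x_{n}},q^{3(x_{1}+\cdots+x_{n})};q^{m})_{L}}.
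\]
The choice $a_{i}=d_{i}=1$ leads to the result in the title.

\begin{thm}\label{t3}
Conjecture~\ref{conj} holds for all $n$ and all $L\in\NN\cup\{\infty\}$.
\end{thm}

Section~\ref{sec:aux} contains the lattice point estimates. From them we derive
Theorems~\ref{t1} and~\ref{t2} in Section~\ref{sec:P}, and Theorem~\ref{t3}
follows in Section~\ref{sec:Pr}.

\section{Auxiliary results}\label{sec:aux}

The first lemma counts lattice points on a line in the plane.

\begin{lem}\label{l1}
Let $c,d,\ell,\delta\in\NN$ and $M\in\NN_{0}$. Put $b=c+d-1$, and suppose that
$c\geq2$, $c\mid\ell d$ and $\ell d\geq b$. Let $\mathcal{S}$ be the set of points
$(x,y)\in\NN_{0}^{2}$ such that $dx+cy=M$ and $x$ lies in a given residue class
modulo $\ell$. Let $\alpha$ and $\beta$ be the numbers of points of $\mathcal{S}$
with $y\geq\delta$ and with $x\geq\delta$, respectively, and let
\[
f(X):=\#\{j\in\NN_{0}:\ bj\leq X\}.
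\]
Then
\begin{equation}
\alpha+\beta\leq f(M-\delta)+f(M-b\delta),\label{eq:l1}
\end{equation}
unless the given class consists of the even integers and
\begin{equation}
\begin{gathered}
\ell=2,\qquad c=d,\qquad\delta\geq2,\qquad M=c(2\delta-2),\\
\alpha+\beta=\delta,\qquad f(M-\delta)=\delta-1.
\end{gathered}\label{eq:exc}
\end{equation}
\end{lem}

\begin{proof}
Put $\Lambda=\ell d$ and $\mu=\max(c,d)$, so that $\mu\mid\Lambda$ and $\mu\geq2$.
Suppose that $s\geq1$ points of $\mathcal{S}$ satisfy $x\geq x_{0}$ and
$y\geq y_{0}$. The one with the largest $x$ has $x\geq x_{0}+(s-1)\ell$, whence
\begin{equation}
M\geq dx_{0}+cy_{0}+(s-1)\Lambda.\label{eq:basic}
\end{equation}
Since $\Lambda\geq b$, it follows that
\begin{equation}
\#\{(x,y)\in\mathcal{S}:\ x\geq x_{0},\ y\geq y_{0}\}\leq f(M-dx_{0}-cy_{0}).
\label{eq:basic2}
\end{equation}

If $\Lambda=\mu$, then $c+d-1\leq\mu$, so $d=1$ and $b=c$. Now \eqref{eq:basic2}
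gives $\alpha\leq f(M-b\delta)$ and $\beta\leq f(M-\delta)$, which proves
\eqref{eq:l1}.

Assume from now on that $\Lambda\geq2\mu$. Let $s$ be the number of points of
$\mathcal{S}$ with $\max(x,y)\geq\delta$. Then $\alpha+\beta-s$ is the number with
$\min(x,y)\geq\delta$, and by \eqref{eq:basic2} this is at most
$f(M-(c+d)\delta)\leq f(M-b\delta)$. Hence \eqref{eq:l1} holds as soon as
$s\leq f(M-\delta)$. If $\alpha=0$ or $\beta=0$, this follows from
\eqref{eq:basic2}. So let $\alpha,\beta\geq1$. We have to examine the inequality
\begin{equation}
M-\delta\geq b(s-1).\label{eq:goal}
\end{equation}

As $\alpha,\beta\geq1$, we have $M\geq\mu\delta$. Also $M\geq(s-1)\Lambda$ by
\eqref{eq:basic}. Therefore
\[
M-\delta\geq\frac{\mu-1}{\mu}\,M\geq(s-1)\,\frac{\Lambda}{\mu}\,(\mu-1).
\]
If $c\neq d$, then $b\leq2(\mu-1)$ and \eqref{eq:goal} follows. If $c=d$ and
$\Lambda\geq3\mu$, then $b=2\mu-1\leq3(\mu-1)$ and \eqref{eq:goal} follows again.

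There remains the case $c=d$, $\ell=2$. Write $M=cM'$, so that the line is
$x+y=M'$, with $M'\geq\delta$ and $M'\geq2(s-1)$. The numbers $\alpha$ and $\beta$
count the integers of a given parity in $[0,M'-\delta]$ and in $[\delta,M']$. Each
is at most $(M'-\delta)/2+1$, with equality only if both endpoints of the interval
have that parity. In particular,
\begin{equation}
s\leq\alpha+\beta\leq M'-\delta+2.\label{eq:s}
\end{equation}
In the identity
\[
M-\delta-b(s-1)=(c-1)\bigl(M'-2(s-1)\bigr)+(M'-\delta-s+1),
\]
the first term on the right is a nonnegative integer and the second is at least
$-1$. Thus \eqref{eq:goal} can fail only if $M'=2(s-1)$ and $s=M'-\delta+2$, that
is, $s=\delta$ and $M'=2\delta-2$. Equality then holds throughout \eqref{eq:s}. So
$\alpha+\beta=\delta$, and both $0$ and $\delta$ lie in the given class, which
forces $\delta\geq2$. Finally $M-\delta=b(\delta-1)-1$, and so
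$f(M-\delta)=\delta-1$. This is \eqref{eq:exc}.
\end{proof}

For the rest of this section we fix $c,d\in\NN^{n}$, put $b_{i}=c_{i}+d_{i}-1$,
define $\ell$ by \eqref{eq:ell}, and assume that
\begin{equation}
\ell d_{i}\geq b_{i}\qquad(1\leq i\leq n).\label{eq:hyp}
\end{equation}
We also fix $N\in\NN_{0}^{n}$. The coordinates of $\NN_{0}^{n+1}$ are numbered
$0,1,\dots,n$, while the indices $i$ and $h$ always run from $1$ to $n$. Vectors
are compared coordinatewise. Let
\begin{align*}
\mathcal{J}&:=\{J\in\NN_{0}^{n+1}:\ b_{i}J_{0}+J_{i}=N_{i}\text{ for all }i\},\\
\mathcal{K}&:=\{K\in\NN_{0}^{n+1}:\ d_{i}K_{0}+c_{i}K_{i}=N_{i}\text{ for all }i\},
\end{align*}
and for $k\in\NN_{0}^{n+1}$ let
\begin{equation}
P(k):=\#\{J\in\mathcal{J}:\ J\geq k\},\qquad
Q(k):=\#\{K\in\mathcal{K}:\ K\geq k\}.\label{eq:PQ}
\end{equation}
Both functions have finite support. For $j\in\NN_{0}$,
\begin{equation}
j<P(k)\quad\Longleftrightarrow\quad
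k_{i}+b_{i}(k_{0}+j)\leq N_{i}\ \text{ for all }i.\label{eq:P}
\end{equation}

Assume that $\mathcal{K}$ is not empty. The integers $x$ with
$d_{i}x\equiv N_{i}\pmod{c_{i}}$ for all $i$ then form one residue class
$\mathcal{C}$ modulo $\ell$. A point $K\in\mathcal{K}$ is determined by
$K_{0}\in\mathcal{C}$, and all its other coordinates decrease when $K_{0}$
increases. Hence the points $K\geq k$ of $\mathcal{K}$ can be listed as
\[
K(k,j),\qquad0\leq j<Q(k),
\]
where the zeroth coordinate of $K(k,j)$ is the $(j+1)$st smallest element of
$\mathcal{C}\cap[k_{0},\infty)$. This coordinate is at least $k_{0}+j\ell$.

By a \emph{pair} we shall mean $(k,j)$ with $k\in\NN_{0}^{n+1}$ and $0\leq j<Q(k)$.
An index $i$ is \emph{bad} for the pair $(k,j)$ if
\[
k_{i}+b_{i}(k_{0}+j)>N_{i}.
\]
We define a map $\tau$ from pairs to $\NN_{0}^{n+1}$.
\begin{itemize}
\item If $(k,j)$ has no bad index, we say that it has \emph{type $0$} and put
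$\tau(k,j)=k$.
\item Otherwise let $i$ be the bad index with the least value of $k_{i}$, taking
the smallest such index in case of a tie. We say that $(k,j)$ has \emph{type $i$},
and $\tau(k,j)$ is obtained from $k$ by interchanging $k_{0}$ and $k_{i}$.
\end{itemize}
For $v\in\NN_{0}^{n+1}$ set
\[
R(v):=\#\tau^{-1}(v),\qquad\mathcal{U}(v):=\{K(k,j):\ \tau(k,j)=v\}.
\]
Our aim is to compare $R(v)$ with $P(v)$.

\begin{lem}\label{l2}
Let $\tau(k,j)=v$ and $K=K(k,j)$. If $(k,j)$ has type $0$, then $K\geq v$. If it
has type $i\geq1$, then $c_{i}\geq2$ and
\begin{equation}
K_{0}\geq v_{i}>K_{i}\geq v_{0},\qquad K_{h}\geq v_{h}\quad(h\neq i).\label{eq:type}
\end{equation}
Moreover $\#\mathcal{U}(v)=R(v)$. If $\tau^{-1}(v)$ contains a pair of type
$i\geq1$, then all its pairs have type $0$ or $i$, and the point of
$\mathcal{U}(v)$ with the largest zeroth coordinate comes from a pair of type $i$.
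\end{lem}

\begin{proof}
For type $0$ we have $K\geq k=v$. Let the type be $i\geq1$. Since
$K_{0}\geq k_{0}+j\ell$ and $i$ is bad, \eqref{eq:hyp} gives
\[
c_{i}K_{i}+d_{i}k_{0}+b_{i}j\leq N_{i}<k_{i}+b_{i}(k_{0}+j)\leq K_{i}+b_{i}(k_{0}+j).
\]
Thus $(c_{i}-1)(k_{0}-K_{i})>0$, so $c_{i}\geq2$ and $K_{i}<k_{0}$. Together with
$K\geq k$, $k_{0}=v_{i}$ and $k_{i}=v_{0}$, this proves \eqref{eq:type}.

The type can therefore be read from $K$ and $v$. It is the unique $i$ with
$K_{i}<v_{i}$, or $0$ if there is none. The type and $v$ determine $k$, and then
$K$ determines $j$. Hence $\#\mathcal{U}(v)=R(v)$.

Finally, let $K^{*}$ be the point of $\mathcal{U}(v)$ with the largest zeroth
coordinate. If $K\in\mathcal{U}(v)$ comes from a pair of type $i\geq1$, then
$K_{i}^{*}\leq K_{i}<v_{i}$. So $K^{*}$ also comes from a pair of type $i$, and
this can be true of only one $i$.
\end{proof}

The next lemma is the main estimate.

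\begin{lem}\label{l3}
Suppose that $R(v)>P(v)$. Then $\ell=2$, $v_{0}\in\mathcal{C}$, and
$\tau^{-1}(v)$ contains a pair of some type $i\geq1$. For this $i$, and with
$\delta:=v_{i}-v_{0}$, we have $c_{i}=d_{i}\geq2$, $\delta\geq2$ and
\begin{gather}
R(v)=\delta,\qquad P(v)=\delta-1,\qquad N_{i}=2c_{i}(v_{0}+\delta-1),\label{eq:over1}\\
v_{h}+b_{h}(v_{0}+\delta-1)\leq N_{h}\qquad(h\neq i).\label{eq:over2}
\end{gather}
\end{lem}

\begin{proof}
Write $R=R(v)$. A pair of type $0$ in $\tau^{-1}(v)$ has the form $(v,j)$, and
$j<P(v)$ by \eqref{eq:P}. Since $R>P(v)$, some pair in $\tau^{-1}(v)$ has a type
$i\geq1$. By Lemma~\ref{l2}, this $i$ is unique, $c_{i}\geq2$ and $\delta\geq1$.
Let $k^{*}$ be obtained from $v$ by interchanging $v_{0}$ and $v_{i}$. The pairs of
type $i$ in $\tau^{-1}(v)$ have the form $(k^{*},j)$. One of them, say
$(k^{*},j^{*})$, gives the point $K^{*}$ of $\mathcal{U}(v)$ with the largest
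zeroth coordinate.

By \eqref{eq:P}, the inequality
\begin{equation}
v_{h}+b_{h}(v_{0}+R-1)\leq N_{h}\label{eq:load}
\end{equation}
fails for at least one $h$. We go through the possibilities.

\smallskip
\emph{Case 1: $h\neq i$ and $v_{h}\geq v_{0}$.} The zeroth coordinates of the
points of $\mathcal{U}(v)$ are $R$ distinct elements of
$\mathcal{C}\cap[v_{0},\infty)$. Hence $K_{0}^{*}\geq v_{0}+(R-1)\ell$. Since
$K_{h}^{*}\geq v_{h}\geq v_{0}$, we obtain from \eqref{eq:hyp} that
\[
N_{h}=d_{h}K_{0}^{*}+c_{h}K_{h}^{*}
\geq d_{h}v_{0}+b_{h}(R-1)+v_{h}+(c_{h}-1)v_{0}.
\]
So \eqref{eq:load} holds.

\smallskip
\emph{Case 2: $h\neq i$ and $v_{h}<v_{0}$.} Here $k_{h}^{*}<k_{i}^{*}$. By the
choice of $i$ in the definition of $\tau$, the index $h$ is not bad for
$(k^{*},j^{*})$. That is,
\[
v_{h}+b_{h}(v_{i}+j^{*})\leq N_{h}.
\]
The interval $[v_{i},K_{0}^{*}]$ contains exactly $j^{*}+1$ elements of
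$\mathcal{C}$, and $[v_{0},v_{i})$ contains at most $\delta$. Hence
$R\leq\delta+j^{*}+1$, or $v_{0}+R-1\leq v_{i}+j^{*}$. So \eqref{eq:load} holds.

\smallskip
\emph{Case 3: $h=i$.} This is now the only index at which \eqref{eq:load} can
fail. We use the notation of Lemma~\ref{l1} with
\[
c=c_{i},\qquad d=d_{i},\qquad M=N_{i}-(c_{i}+d_{i})v_{0}
\]
and the residue class $\mathcal{C}-v_{0}$; note that $M\geq0$ by \eqref{eq:type}.
The map $K\mapsto(K_{0}-v_{0},K_{i}-v_{0})$ sends the points of $\mathcal{K}$ with
$K_{0},K_{i}\geq v_{0}$ injectively into $\mathcal{S}$. Since
$M-\delta=N_{i}-b_{i}v_{0}-v_{i}$, the failure of \eqref{eq:load} means that
\begin{equation}
R>f(M-\delta).\label{eq:fail}
\end{equation}

The pairs of type $0$ in $\tau^{-1}(v)$ give distinct points of $\mathcal{S}$ with
$y\geq\delta$, so there are at most $\alpha$ of them. Let $(k^{*},j)$ be a pair of
type $i$. The points $K(k^{*},0),\dots,K(k^{*},j)$ give $j+1$ points of
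$\mathcal{S}$ with $x\geq\delta$, so $j<\beta$. Also $i$ is bad for $(k^{*},j)$,
which says that
\[
b_{i}j>N_{i}-v_{0}-b_{i}v_{i}=M-b_{i}\delta.
\]
Hence $f(M-b_{i}\delta)\leq j<\beta$. As there is at least one such $j$, we
conclude that
\begin{equation}
R\leq\alpha+\beta-f(M-b_{i}\delta).\label{eq:R}
\end{equation}

By \eqref{eq:fail} and \eqref{eq:R}, the inequality \eqref{eq:l1} is false.
Lemma~\ref{l1} now shows that $v_{0}\in\mathcal{C}$ and that \eqref{eq:exc} holds.
In particular $\ell=2$, $c_{i}=d_{i}$, $\delta\geq2$ and
$N_{i}=2c_{i}(v_{0}+\delta-1)$. From \eqref{eq:fail} and \eqref{eq:R} we get
$\delta-1<R\leq\delta$, so $R=\delta$. Cases 1 and 2 then give \eqref{eq:over2}.
Finally, $f(M-\delta)=\delta-1$ implies $v_{i}+b_{i}(v_{0}+\delta-2)\leq N_{i}$.
With \eqref{eq:over2} and \eqref{eq:P}, this yields $P(v)\geq\delta-1$, and
equality holds because $P(v)<R$.
\end{proof}

We call $v$ \emph{overloaded} if $R(v)>P(v)$. For such $v$, with $i$ as in
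Lemma~\ref{l3}, let $v^{+}$ be obtained from $v$ by raising $v_{0}$ by $1$ and
lowering $v_{i}$ by $1$. The last lemma shows that there is room at $v^{+}$ for the
one excess pair.

\begin{lem}\label{l4}
If $v$ is overloaded, then $R(v^{+})<P(v^{+})$. The map $v\mapsto v^{+}$ is
injective on the set of overloaded points.
\end{lem}

\begin{proof}
Put $u=v^{+}$ and keep the notation of Lemma~\ref{l3}. Since $b_{i}+1=2c_{i}$,
\eqref{eq:over1} and \eqref{eq:over2} give
\[
u_{i}+b_{i}(u_{0}+\delta-2)=N_{i},\qquad
u_{h}+b_{h}(u_{0}+\delta-2)\leq N_{h}\quad(h\neq i).
\]
Hence $P(u)=\delta-1$ by \eqref{eq:P}. Every $K\in\mathcal{K}$ satisfies
\begin{equation}
K_{0}\equiv v_{0}\pmod{2},\qquad K_{0}+K_{i}=2v_{0}+2\delta-2.\label{eq:line}
\end{equation}
If $K\in\mathcal{U}(u)$, then Lemma~\ref{l2} gives $K_{0}\geq u_{0}=v_{0}+1$ and
$K_{i}\geq\min(u_{0},u_{i})=v_{0}+1$. So $K_{0}-v_{0}$ is an even integer strictly
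between $0$ and $2\delta-2$. Thus $R(u)\leq\delta-2<P(u)$.

It remains to recover $v$ from $u$. We know $v_{0}=u_{0}-1$ and $\delta=P(u)+1$.
The set $\mathcal{U}(v)$ has $\delta$ points, all with $K_{0},K_{i}\geq v_{0}$. By
\eqref{eq:line}, it contains the point $K^{*}\in\mathcal{K}$ with
$K_{0}^{*}=v_{0}+2\delta-2$, and this point is determined by $u$. We have
$K_{i}^{*}=v_{0}<u_{i}<v_{i}$. Lemma~\ref{l2} then gives
$K_{h}^{*}\geq v_{h}=u_{h}$ for $h\neq i$. So $i$ is the only index with
$K_{i}^{*}<u_{i}$. Hence $u$ determines $i$, and therefore $v$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sec:P}

We first express the coefficients of the two sides of \eqref{eq:t1} as lattice
point sums. By \eqref{eq:G}, the coefficient of $z^{s}$ in $G(z)$ is
$g_{s}:=w_{0}+\cdots+w_{s}$. For $k\in\NN_{0}^{n+1}$ put
\[
w(k):=w_{k_{0}}w_{k_{1}}\cdots w_{k_{n}}.
\]
Let $A(N)$ and $B(N)$ be the coefficients of $z^{N}$ on the left and on the right
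of \eqref{eq:t1}. With the notation \eqref{eq:PQ},
\begin{equation}
\begin{aligned}
A(N)&=\sum_{J\in\mathcal{J}}g_{J_{0}}\cdots g_{J_{n}}=\sum_{k}P(k)w(k),\\
B(N)&=\sum_{K\in\mathcal{K}}g_{K_{0}}\cdots g_{K_{n}}=\sum_{k}Q(k)w(k).
\end{aligned}\label{eq:AB}
\end{equation}
If $\mathcal{K}$ is empty, then $B(N)=0$ and there is nothing to prove about this
coefficient. Suppose that $\mathcal{K}$ is not empty and that \eqref{eq:hyp} holds.
Then $B(N)$ is the sum of $w(k)$ over all pairs $(k,j)$. Since $\tau(k,j)$ is a
rearrangement of $k$, we have $w(\tau(k,j))=w(k)$. Therefore
\begin{equation}
A(N)-B(N)=\sum_{v}\bigl(P(v)-R(v)\bigr)w(v).\label{eq:diff}
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{t1}.} Assume (a) and (b). Condition (a) is
\eqref{eq:hyp}, and by (b) and Lemma~\ref{l3} no point is overloaded. So
\eqref{eq:diff} has nonnegative coefficients for every $N$, which proves
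\eqref{eq:t1}.

Conversely, assume \eqref{eq:t1}. It remains true when the $w_{k}$ are replaced by
nonnegative numbers. First take $G(z)=1/(1-z)$ and $N=\ell d$. Then
$A(N)=\#\mathcal{J}$ and $B(N)=\#\mathcal{K}$. The set $\mathcal{K}$ contains a
point with $K_{0}=0$ and a point with $K_{0}=\ell$. So $\mathcal{J}$ has at least
two points, one of which has $J_{0}\geq1$. This gives $b\leq\ell d$, which is (a).

Next suppose that (b) fails, so that $\ell=2$ and $c_{i}=d_{i}\geq2$ for some $i$.
Take $G(z)=(1+z^{2})/(1-z)$, for which $g_{0}=g_{1}=1$ and $g_{s}=2$ when
$s\geq2$. Let $N_{i}=2c_{i}$ and $N_{h}=c_{h}T$ for $h\neq i$, where $T$ is a large
integer. Then $\mathcal{K}$ has two points, with $(K_{0},K_{i})=(0,2)$ and $(2,0)$.
The set $\mathcal{J}$ also has two, with $(J_{0},J_{i})=(0,2c_{i})$ and $(1,1)$.
All other coordinates of these four points are at least $2$. By \eqref{eq:AB},
\[
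A(N)=3\cdot2^{n-1}<4\cdot2^{n-1}=B(N),
\]
contrary to \eqref{eq:t1}. Hence (b) holds. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t2}.} Clearly (i) implies (ii).

Assume (ii). Taking the coefficient of $t^{0}$ gives
$\Pi_{1}(a,b)\succcurlyeq\Pi_{1}(c,d)$. In particular, each of the monomials
$z_{i}^{c_{i}}$ and $z^{d}$ is a product of monomials from the list
$z_{1}^{a_{1}},\dots,z_{n}^{a_{n}},z^{b}$.

Let $n\geq2$. Since $z^{b}$ involves every variable, it cannot occur in a
factorization of $z_{i}^{c_{i}}$. Hence $a_{i}\mid c_{i}$ for every $i$. So
$c\geq a$, and $d\leq b$ by balance. If $z^{b}$ occurred in a factorization of
$z^{d}$, we would have $d=b$ and $c=a$, which is excluded. Hence $a_{i}\mid d_{i}$
for every $i$.

Let $n=1$. Then $c_{1},d_{1}\geq a_{1}$, and so $c_{1},d_{1}\leq b_{1}$ by balance.
If either were equal to $b_{1}$, the two products would coincide. So both are
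smaller than $b_{1}$, and both are multiples of $a_{1}$.

In either case, the coefficient of $z^{\ell d}$ in $\Pi_{1}(c,d)$ is at least $2$.
In $\Pi_{1}(a,b)$, only one factorization of $z^{\ell d}$ avoids the last monomial
$z^{b}$ of the list. Hence $b\leq\ell d$, and (iii) holds.

Finally assume (iii). Then $a_{i}$ also divides $b_{i}=c_{i}+d_{i}-a_{i}$. Dividing
$a_{i},b_{i},c_{i},d_{i}$ by $a_{i}$ amounts to taking $z_{i}^{a_{i}}$ as a new
variable, and it changes neither $\ell$ nor the condition $\ell d_{i}\geq b_{i}$.
So we may assume that $a_{i}=1$ for all $i$. Then $b_{i}=c_{i}+d_{i}-1$ and
\eqref{eq:hyp} holds. Choose
\[
w_{k}=h_{k}(t,t^{2},\dots,t^{L-1}),
\]
where $h_{k}$ is the complete homogeneous symmetric function. The list of arguments
is empty for $L=1$ and infinite for $L=\infty$. With this choice
$G(z)=1/(z;t)_{L}$, and the two sides of \eqref{eq:t1} are $\Pi_{L}(a,b)$ and
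$\Pi_{L}(c,d)$.

By Lemma~\ref{l3}, the only negative terms of \eqref{eq:diff} are the terms
$-w(v)$ with $v$ overloaded. By Lemma~\ref{l4}, the corresponding points $v^{+}$
are distinct and satisfy $P(v^{+})-R(v^{+})\geq1$. Therefore, as series in $t$,
\begin{equation}
A(N)-B(N)\succcurlyeq\sum_{v\ \mathrm{overloaded}}\bigl(w(v^{+})-w(v)\bigr).
\label{eq:last}
\end{equation}
For an overloaded $v$, with $i$ as in Lemma~\ref{l3},
\[
w(v^{+})-w(v)=\bigl(w_{v_{i}-1}w_{v_{0}+1}-w_{v_{i}}w_{v_{0}}\bigr)
\prod_{\substack{1\leq h\leq n\\h\neq i}}w_{v_{h}},
\]
and $v_{i}-1\geq v_{0}+1$. By the Jacobi--Trudi identity \cite[I, (3.4)]{Mac}, the
first factor is the Schur function $s_{(v_{i}-1,\,v_{0}+1)}(t,\dots,t^{L-1})$. A
Schur function is a sum of monomials \cite[I, (5.12)]{Mac}, so the right side of
\eqref{eq:last} has nonnegative coefficients. This proves (i). \qed

\section{Proof of Theorem \ref{t3}}\label{sec:Pr}

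In Theorem~\ref{t1} take $c_{i}=r_{i}$ and $d_{i}=1$ for every $i$. Then
\[
b_{i}=r_{i},\qquad\ell=\operatorname{lcm}(r_{1},\dots,r_{n}).
\]
Condition (a) holds because $\ell\geq r_{i}$, and condition (b) holds because
$d_{i}=1$. Hence
\begin{equation}
G(z_{1})\cdots G(z_{n})\,G(z_{1}^{r_{1}}\cdots z_{n}^{r_{n}})\succcurlyeq
G(z_{1}^{r_{1}})\cdots G(z_{n}^{r_{n}})\,G(z_{1}\cdots z_{n}).\label{eq:final}
\end{equation}
Now replace $w_{k}$ by the coefficient of $z^{k}$ in $1/(zt;t)_{L-1}$. This is a
series in $t$ with nonnegative coefficients, so \eqref{eq:final} is preserved, and
$G(z)$ becomes $1/(z;t)_{L}$. We obtain
\[
\frac{1}{(z_{1},\dots,z_{n},z_{1}^{r_{1}}\cdots z_{n}^{r_{n}};t)_{L}}
\succcurlyeq
\frac{1}{(z_{1}^{r_{1}},\dots,z_{n}^{r_{n}},z_{1}\cdots z_{n};t)_{L}}.
\]
Setting $z_{i}=q^{x_{i}}$ and $t=q^{m}$ gives the inequality of
Conjecture~\ref{conj}. \qed

\end{document}
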